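\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}{Observation}[section]
\newcommand{\tws}{\texttt{Two-Way-Steal}}
\newcommand{\snake}{\texttt{Snake-Filling}}

\title{Stealing Both Ways: Truthful Maximin-Share Allocations\\
via Predictions for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic truthful mechanisms that divide $m$ indivisible goods
among $n$ additive agents with the help of a prediction. Their approximation to
the Maximin Share (MMS) is measured both when the prediction is correct
(consistency) and when it is arbitrary (robustness). Cohen, Eden, Eden and
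Vasilyan [NeurIPS 2024] obtained consistency $2$ with robustness
$\lceil m/2\rceil$ for two agents. For more agents they obtained consistency $2$,
with robustness only against the smaller share defined by $\lceil 3n/2\rceil$
bundles. For every $n$, we give a polynomial-time truthful mechanism that is
$4/3$-consistent and $(m-n+1)$-robust against the MMS itself. With a larger
constant consistency, the robustness drops to $\lceil(1+\epsilon)m/2\rceil$; the
best ratio known without predictions is $\lfloor(m-n+2)/2\rfloor$. For two agents
we determine the optimal tradeoff up to rounding: robustness $k$, for
$\lceil m/2\rceil\le k<m$, allows consistency $\max\{6/5,(m+k-1)/(2k)\}$. In
particular, the lower bound of $6/5$ of Cohen et al.\ is attained.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, it may be impossible to give
everyone a $1/n$ fraction of her total value. The Maximin Share (MMS) of
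Budish~\cite{Bud11} is a more realistic target. It is the value that an agent can
secure by forming $n$ bundles and taking the worst one. For additive valuations
this target cannot always be met~\cite{KPW18}, but it can be approximated within a
small constant factor~\cite{KPW18,GHSSY18,GT21,HZ25}.

These algorithms need to know the valuations. If the valuations are private, the
best known deterministic truthful mechanism gives one item of her choice to each
of $n-1$ agents and everything else to the last agent. Its ratio for $m$ items is
$\lfloor(m-n+2)/2\rfloor$~\cite{ABM16}, which is optimal for two
agents~\cite{ABCM17}.

Cohen, Eden, Eden and Vasilyan~\cite{CEEV24} proposed to supply the mechanism with
a prediction. The mechanism must be truthful whatever the prediction says. It
should have a constant ratio when the prediction is correct (\emph{consistency}),
and a ratio comparable to the one above in all cases (\emph{robustness}). For two
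agents, their \texttt{Plant-and-Steal} framework is $2$-consistent and
$\lceil m/2\rceil$-robust, or $3/2$-consistent and $\lfloor 2m/3\rfloor$-robust.
They also proved that finite robustness rules out consistency below $6/5$.

For $n>2$ their mechanism is $2$-consistent, but its robustness is measured
against the share for $\lceil 3n/2\rceil$ bundles. An agent who values exactly $n$
items has a positive MMS, while this relaxed share is zero, so she is promised
nothing. To our knowledge, no truthful mechanism for $n\ge3$ was known to combine
consistency independent of $m$ with any finite robustness against the MMS.
\emph{We show that the relaxation is unnecessary, and that the consistency can be
improved at the same time.}

\subsection{Our Results and Techniques}

All our mechanisms are deterministic, use no payments, allocate every item, and
run in polynomial time. Table~\ref{tab:results} compares them with earlier work.

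\paragraph{\tws\ Framework.}
For finite robustness, an agent must be able to obtain one item out of any $n$.
In Section~\ref{sec:framework} we arrange that each rival blocks at most one item.
The agents stand in a line, each next to a tentative set. Every agent steals once
from the sets on her right and once from the sets on her left, and the two
directions use \emph{opposite} priority orders. An agent is then obstructed only
by the rightward thefts of the agents before her and by the leftward claims of the
agents after her. As in~\cite{CEEV24}, we plant items so that correctly predicted
agents steal what was meant for them. This lets us reproduce any picking sequence
that begins with the ``snake'' $1,\dots,n,n,\dots,1$.

\paragraph{Two agents.}
In Section~\ref{sec:two} we obtain robustness $k$ with consistency
$\max\{6/5,(m+k-1)/(2k)\}$, and prove a lower bound that matches it up to
rounding for every kind of prediction. The mechanism uses the predicted
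rankings, as in~\cite{CEEV24}, and $O(\log m)$ further bits. Some further
information is necessary: with rankings alone, the consistency is at least
$(m-1)/k$.

\paragraph{General number of agents $n$.}
Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:general}, is a
$4/3$-consistent and $(m-n+1)$-robust mechanism that uses predicted values. Against
the relaxed share of~\cite{CEEV24}, its robustness is at most $2m/n$, where theirs
is $m-\lceil3n/2\rceil-1$. The usual $4/3$-approximation algorithms remove bundles
that do not fit the snake, so we give a new one that keeps the snake intact. We
also give a mechanism that needs only the coarser predictions of~\cite{CEEV24},
namely rankings with the large items marked. It keeps their consistency of $2$ and
is $(m-n+1)$-robust against the MMS itself. Changing the threshold for ``large''
trades consistency for robustness close to $m/2$. We do not prove matching lower
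bounds for $n\ge3$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Setting}&\textbf{Consistency}&\textbf{Robustness}&\textbf{Reference}\\
\hline
$n=2$, rankings&$2$&$\lceil m/2\rceil$&\cite{CEEV24}\\
&$3/2$&$\lfloor2m/3\rfloor$&\cite{CEEV24}\\
&$\ge(m-1)/k$&$k$&Theorem~\ref{thm:lower}\\
\hline
$n=2$, rankings and&$3/2$&$\lceil m/2\rceil$&Theorem~\ref{thm:two}\\
$O(\log m)$ bits&$5/4$&$\lfloor2m/3\rfloor$&Theorem~\ref{thm:two}\\
&$6/5$&$\lceil5(m-1)/7\rceil$&Theorem~\ref{thm:two}\\
\hline
$n=2$, any prediction&$\ge6/5$&finite&\cite{CEEV24}\\
&$\ge\lfloor(m+k-1)/2\rfloor/k$&$k$&Theorem~\ref{thm:lower}\\
\hline
Any $n$, rankings and&$2$&relaxed share only&\cite{CEEV24}\\
large items&$2$&$m-n+1$&Theorem~\ref{thm:rr}\\
&$q+1$&$\lceil(1+1/q)m/2\rceil$&Theorem~\ref{thm:rr}\\
\hline
Any $n$, values&$4/3$&$m-n+1$&Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Earlier and new guarantees. Here $q\ge1$ and $\lceil m/2\rceil\le k<m$
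are integers.}
\label{tab:results}
\end{table}

\subsection{Related Works}

\paragraph{Fair division with incentives.}
The closest work is~\cite{CEEV24}. We take from it the model and the idea of
planting and stealing, and with two agents in the line our framework is exactly
\texttt{Plant-and-Steal}. Its $n$-agent mechanism instead halves the set of agents
recursively. Our lower bounds rest on the characterization of two-agent truthful
mechanisms by Amanatidis et al.~\cite{ABCM17}, who also describe a family of
truthful mechanisms for more agents. Babaioff and Manaker Morag~\cite{BM24} extend
the two-agent impossibility to any $n$ for neutral, non-bossy mechanisms.
Randomized mechanisms that are only truthful in expectation achieve
logarithmic~\cite{BFM26} and even constant~\cite{MTW26} ratios without
predictions.

\paragraph{Approximating the MMS.}
Without incentives, the factor $4/3$ is due to Ghodsi et al.~\cite{GHSSY18}. It has
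been improved to $9/7$~\cite{HZ25}, and the best factor tends to $1$ as $n$
grows~\cite{FG26}. What is new in our allocation procedure is the shape of its
output. We use the reduction to picking sequences of Bouveret and
Lema\^itre~\cite{BL16}, the initial bags $\{j,2n+1-j\}$ of Garg and
Taki~\cite{GT21} (see also~\cite{AGST23}), and a discrete moving
knife~\cite{DS61}. The analysis is a weighting argument in the tradition of work on
the longest-processing-time (LPT) rule for machine covering~\cite{DFL82,CKW92}.

\paragraph{Learning-augmented mechanisms.}
The consistency--robustness viewpoint comes from Lykouris and
Vassilvitskii~\cite{LV21}. It was brought to mechanism design by Agrawal et
al.~\cite{ABGOT22} and by Xu and Lu~\cite{XL22}.

\section{Preliminaries}

Let $N$ be a set of $n\ge2$ agents and $M$ a set of $m\ge n$ items. (With fewer
items all shares are zero.) Agent $i$ has a private, nonnegative, additive
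valuation $v_i$. We write $v_i^t$ for her $t$th highest item value, with $v_i^t=0$
for $t>m$. Ties between items are always broken by one fixed order of $M$, so
every valuation induces a strict \emph{ranking}. An agent \emph{picks} from a set
by taking its top-ranked item; she takes nothing if the set is empty. For a vector
$x$ and a set $S$ of positions, $x(S)=\sum_{t\in S}x_t$.

\begin{definition}[Maximin Share]
Let $\mu_i^{\hat n}$ be the maximum of $\min_jv_i(S_j)$ over all partitions
$(S_1,\dots,S_{\hat n})$ of $M$. The MMS of agent $i$ is $\mu_i=\mu_i^n$.
\end{definition}

\begin{definition}[Truthfulness]
A mechanism maps reports $\mathbf r$ and a prediction $\mathbf p$ to a partition
$(X_i(\mathbf r,\mathbf p))_{i\in N}$ of $M$. It is truthful if, for all $i$,
$v_i$, $\mathbf r_{-i}$ and $\mathbf p$, the report $r_i=v_i$ maximizes
$v_i(X_i(\mathbf r,\mathbf p))$.
\end{definition}

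\begin{definition}[Consistency and robustness]
Fix a function $f$ that maps each profile $\mathbf v$ to its correct prediction.
A mechanism is $\alpha$-consistent if
$v_i(X_i(\mathbf v,f(\mathbf v)))\ge\mu_i/\alpha$ for all $\mathbf v$ and $i$. It
is $(\beta,\hat n)$-robust if
$v_i(X_i(\mathbf v,\mathbf p))\ge\mu_i^{\hat n}/\beta$ for all $\mathbf v$,
$\mathbf p$ and $i$. It is $\beta$-robust if this holds with $\hat n=n$.
\end{definition}

\subsection{Picking Sequences}

A \emph{picking sequence} assigns each of at least $m$ turns to an agent, who on
that turn picks from the remaining items. We only run picking sequences on
predicted rankings. Two standard facts will be useful.

\begin{observation}\label{obs:basic}
(a) If agent $i$ holds the set $S$ of turns and picks by her true ranking, she
receives value at least $\sum_{t\in S}v_i^t$.
(b) After any $s<n$ items are deleted, the rest can be partitioned into $n-s$
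bundles, each worth at least $\mu_i$ to $i$.
\end{observation}
\begin{proof}
At most $t-1$ items are gone before turn $t$, which gives (a). For (b), at least
$n-s$ bundles of an optimal partition are untouched. Keep $n-s$ of them and add
all other remaining items to one.
\end{proof}

\section{\tws\ Framework}\label{sec:framework}

The framework takes a \emph{plan}, which is computed from the prediction alone. A
plan consists of an ordered list of $s\le n-1$ \emph{solo} agents, a numbering
$1,\dots,\ell$ of the other $\ell=n-s$ agents, called \emph{line} agents, and a
partition $(T_1,\dots,T_\ell)$ of $M$.

For $U\subseteq M$, let $L_i(U)$ be what would remain of $U$ if agents
$\ell,\ell-1,\dots,i+1$, in this order, each picked once from it according to
their reports. Thus $L_\ell(U)=U$. These picks are only simulated. The framework
is given as Mechanism~\ref{mech:tws}.

\begin{algorithm}[ht]
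\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}
\DontPrintSemicolon
\KwIn{A plan and reports $\mathbf r$; all picks follow $\mathbf r$}
\KwOut{A partition $(X_i)_{i\in N}$ of $M$}
The solo agents, in order, each pick and keep one of the remaining items\;
$F\gets$ the set of items they picked;\quad $Y_0\gets\emptyset$\;
\For{$i=1,\dots,\ell$}{
 $U_i\gets(T_1\cup\dots\cup T_i)\setminus F$;\quad
 $P_i\gets(T_{i+1}\cup\dots\cup T_\ell)\setminus F$\;
 $Y_i\gets L_i(U_i)$\;
 $X_i\gets Y_i\setminus Y_{i-1}$\;
 Agent $i$ picks from $P_i$; add her pick to $X_i$ and to $F$\;
}
\caption{\tws}\label{mech:tws}
\end{algorithm}

One can picture the sets $T_1,T_2,\dots$ being opened in turn, while each agent who
has not been served holds one opened item. When $T_i$ is opened, the agents after
$i$ revise their choices. Agent $i$ leaves with the item she was holding, with
every opened item that is now unclaimed, and with one unopened item. The next
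lemma describes her options.

\begin{lemma}\label{lem:menu}
The output is a partition of $M$. For each line agent $i$ there is a partition
$(P_i,Z_i,K_i,B_i)$ of $M$, independent of $r_i$, such that:
\begin{enumerate}
\item $X_i$ consists of $K_i$, her pick from $P_i$, and her pick from $Z_i$;
\item $|B_i|\le n-1$, $P_i\cap T_1=\emptyset$, and $Z_i\cap T_\ell=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $U\subseteq U'$ and that one agent picks from each set. If her pick
from $U'$ lies in $U$, it is also her pick from $U$. The inclusion therefore
survives the pick, and by induction $L_i(U)\subseteq L_i(U')$.

Put $U_0=\emptyset$. We have $U_{i-1}\subseteq U_i$, because the item added to $F$
in iteration $i-1$ lies outside $U_{i-1}$. Let $Z_i=L_i(U_{i-1})$. By definition,
$Y_{i-1}$ is obtained from $Z_i$ by removing agent $i$'s pick. Hence
\[
Y_{i-1}\subseteq Z_i\subseteq Y_i .
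\]
Since $P_\ell=\emptyset$, the set $Y_\ell=U_\ell$ is the complement of the final
$F$. So the sets $Y_i\setminus Y_{i-1}$ partition $M\setminus F$, and each item of
$F$ is allocated exactly once.

Let $K_i=Y_i\setminus Z_i$ and $B_i=M\setminus(P_i\cup Y_i)$. Property~1 is now
immediate. At the start of iteration $i$, the set $F$ depends only on the reports
of the solo agents and of agents $1,\dots,i-1$. The same is then true of
$U_{i-1}$, $U_i$ and $P_i$. The map $L_i$ depends only on the reports of agents
$i+1,\dots,\ell$. Thus none of the four sets depends on $r_i$.

The set $B_i$ consists of the at most $s+i-1$ items in $F$ at the start of
iteration $i$, and the at most $\ell-i$ items of $U_i\setminus L_i(U_i)$. So
$|B_i|\le n-1$. The last two claims follow from the definition of $P_i$ and from
$Z_i\subseteq U_{i-1}$.
\end{proof}

\begin{lemma}[Truthfulness Lemma]\label{lem:truth}
\tws\ is truthful for every plan.
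\end{lemma}
\begin{proof}
A solo agent picks from a set that she cannot influence. By Lemma~\ref{lem:menu},
a line agent receives a set that she cannot influence, and picks from each of two
further disjoint sets that she cannot influence. By additivity, her true ranking
is optimal.
\end{proof}

From here on we assume $\mathbf r=\mathbf v$.

\begin{lemma}[Robustness Lemma]\label{lem:robust}
For every plan and every agent $i$:
\begin{enumerate}
\item[(a)] $X_i$ contains one of her $n$ top-ranked items, and for
$n\le\hat n\le m$,
\[
\mu_i^{\hat n}\le\Big\lfloor\frac{m-n+1}{\hat n-n+1}\Big\rfloor\, v_i(X_i);
\]
\item[(b)] $\mu_i\le\beta\, v_i(X_i)$ for
$\beta=\max\{\lfloor(m-n+2)/2\rfloor,\ m-|T_1|,\ m-|T_\ell|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\le\hat n$. In any partition into $\hat n$ bundles, at least $\hat n-t+1$
bundles avoid agent $i$'s top $t-1$ items. Considering the one with the fewest
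items gives
\begin{equation}\label{eq:rank}
\mu_i^{\hat n}\le\Big\lfloor\frac{m-t+1}{\hat n-t+1}\Big\rfloor\, v_i^t .
\end{equation}
A solo agent gets one of her top $n-1$ items. A line agent gets her favorite item
of $M\setminus B_i$, which is among her top $n$. So (a) follows
from~\eqref{eq:rank} with $t=n$.

For a solo agent, (b) follows from~\eqref{eq:rank} with $t=n-1$ and $\hat n=n$. For
a line agent, $|P_i|\le\beta$, $|Z_i|\le\beta$ and $\beta\ge1$. By
Observation~\ref{obs:basic}(b) and Lemma~\ref{lem:menu},
\[
\mu_i\le v_i(M\setminus B_i)=v_i(P_i)+v_i(Z_i)+v_i(K_i)\le\beta\,v_i(X_i).\qedhere
\]
\end{proof}

We next identify allocations that a plan can reproduce.

\begin{definition}[Admissible sequence]
Fix the solo agents and the numbering of the line agents. A picking sequence is
admissible if it consists of, in this order:
\begin{enumerate}
\item one turn of each solo agent;
\item turns of $1,2,\dots,\ell$;
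\item turns of $\ell-1,\ell-2,\dots,2$, possibly preceded by further turns of
$\ell$;
\item arbitrary turns of line agents.
\end{enumerate}
\end{definition}

The third part may be empty if $\ell\le2$. The solo turns, followed by the
\emph{snake} $1,\dots,\ell,\ell,\dots,1$ and then by any turns of line agents,
always form an admissible sequence.

Let $A$ be the allocation that an admissible sequence produces on the predicted
rankings. If $\ell=1$, set $T_1=M$. Otherwise, let $a_1,\dots,a_{\ell-1},b_\ell$ be
the items picked in the second part. For $1<i<\ell$, let $b_i$ be agent $i$'s pick
in the third part. If the items have run out by then, $b_i$ does not exist and is
omitted from all sets below. Let $C_i$ be $A_i$ without these named items. We
\emph{plant} the named items at the two ends of the line:
\begin{equation}\label{eq:plant}
T_1=C_1\cup\{b_2,\dots,b_\ell\},\qquad T_i=C_i\quad(1<i<\ell),\qquad
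T_\ell=C_\ell\cup\{a_1,\dots,a_{\ell-1}\}.
\end{equation}
Finally, we add the items of the solo agents, one at a time, to whichever of
$T_1,T_\ell$ is currently smaller.

\begin{lemma}[Planting Lemma]\label{lem:plant}
If the predicted rankings are correct, then \tws\ with this plan outputs $A$.
\end{lemma}
\begin{proof}
The solo agents pick as they do in the sequence, which settles the case $\ell=1$.
Let $\ell\ge2$. For $i<\ell$, the item $a_i$ lies in $T_\ell$, and it is agent
$i$'s favorite once the solo items and $a_1,\dots,a_{i-1}$ are gone. By induction
she picks it from $P_i$. Hence
\[
U_i=C_1\cup\dots\cup C_i\cup\{b_2,\dots,b_\ell\}\qquad(1\le i\le\ell).
\]
Fix $i<j\le\ell$. All of $C_1\cup\dots\cup C_i\cup\{b_2,\dots,b_j\}$ is still
available in the sequence at the turn that defines $b_j$. So $b_j$ is agent $j$'s
favorite in this set, and the set is empty if $b_j$ does not exist. Applying this
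for $j=\ell,\ell-1,\dots,i+1$ gives
$Y_i=C_1\cup\dots\cup C_i\cup\{b_2,\dots,b_i\}$. Therefore $X_i=A_i$.
\end{proof}

\section{Mechanisms for Two Agents}\label{sec:two}

In this section $n=2$, $m\ge5$, and $k$ is an integer with
$\lceil m/2\rceil\le k\le m-1$. Section~\ref{sec:list} builds a short list of ways
to divide the turns, Section~\ref{sec:twomech} turns it into a mechanism, and
Section~\ref{sec:lower} proves the lower bounds.

\subsection{The Allocation Procedure}\label{sec:list}

We define a list of \emph{candidate} partitions $(S_1,S_2)$ of the positions
$[m]$. The list depends only on $m$ and $k$. Its first member has $S_1=\{1\}$. The
others come from three choices of \emph{anchors}:
\[
(G_1,G_2)=(\{1\},\{2\}),\qquad(\{1\},\{2,3\}),\qquad(\{1,4\},\{2,3\}).
\]
Fix the anchors and call the other positions \emph{free}. Let $G_i^+$ be obtained
by adding free positions to $G_i$, in increasing order, until it has size $k$ or no
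free position is left. Its complement has size at most $\max\{m-k,2\}\le k$.

We walk from the partition with $S_2=G_2^+$ to the partition with $S_1=G_1^+$.
While both sides contain a position that has to change sides, we swap two such
positions. We then move the remaining ones singly. The sizes change monotonically,
so both stay at most $k$. Every partition on the three walks is a candidate, which
gives at most $3m+1$ candidates. Each has $1\in S_1$ and $2\in S_2$.

\begin{lemma}\label{lem:cut}
Let $\rho=k/(m-1)$ and $\gamma=\min\{5/6,\,2\rho/(1+\rho)\}$. Suppose that
$x_1\ge\dots\ge x_m\ge0$ can be split into two parts, each of sum at least $\mu$.
Then some candidate has $\min\{x(S_1),x(S_2)\}\ge\gamma\mu$.
\end{lemma}
\begin{proof}
We may assume $\mu=1$. Lower the values until both parts sum to exactly $1$, and
sort again. No $x_t$ increases, so it suffices to treat the new vector. Now
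$x([m])=2$ and $x_1\le1$. Also $x_2+x_3\le1$, since two of the first three
positions share a part. If $x_1\ge\gamma$, the first candidate works. Otherwise,
\begin{equation}\label{eq:second}
x(\{2,\dots,k+1\})\ge\rho(2-x_1)\ge\rho(2-\gamma)\ge\gamma .
\end{equation}
Call a position large if its value exceeds $1/3$. Each part has at most two large
positions. We choose anchors that contain all large positions, and check that
$x(G_1^+),x(G_2^+)\ge\gamma$.

\emph{At most two large positions.} Use the first anchors. Then
$G_2^+=\{2,\dots,k+1\}$ and $x(G_1^+)\ge x(G_2^+)$, so~\eqref{eq:second} applies.

\emph{Three large positions.} Use the second anchors. Again
$G_2^+=\{2,\dots,k+1\}$. The set $G_1^+$ contains the best $\min\{k-1,m-3\}$ of the
$m-3$ free positions. This is at least a $\rho$ fraction of them, as $2k\ge m-1$.
Put $y=x_2+x_3\le1$. Since $x_1\ge y/2$ and $1/2<\rho\le1$,
\[
x(G_1^+)\ge x_1+\rho(2-x_1-y)\ge2\rho-\frac{3\rho-1}{2}\,y
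\ge\frac{1+\rho}{2}\ge\frac{2\rho}{1+\rho}.
\]

\emph{Four large positions.} Use the third anchors. Each part has exactly two
large positions, so $x_1+x_4\le1$. Thus $2/3<x(G_i)\le1$ for both $i$, and the free
positions have total value at least $1-x(G_i)$. Since $k-2\ge(m-4)/2$, the set
$G_i^+$ contains at least the better half of them. So
$x(G_i^+)\ge(1+x(G_i))/2\ge5/6$.

In each case the walk starts with $x(S_2)\ge\gamma$ and ends with
$x(S_1)\ge\gamma$, and each step changes $x(S_1)$ by at most $1/3$. Take the first
partition with $x(S_1)\ge\gamma$. If it is the initial one, we are done. If not,
$x(S_2)>2-\gamma-1/3\ge\gamma$.
\end{proof}

\subsection{The Mechanism}\label{sec:twomech}

The prediction consists of two rankings, a candidate, and the name of the agent
who holds the turns $S_1$. The other agent holds $S_2$. If $S_1=\{1\}$, its holder
is solo. Otherwise the holders of $S_1$ and $S_2$ are line agents $1$ and $2$. The
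sequence is admissible in both cases, so we plant and run \tws.

The correct prediction is defined by cut-and-choose. It contains the true
rankings. The candidate maximizes the value of the worse side for one agent's
sorted values. The other agent holds the side that is better for her own sorted
values.

\begin{theorem}\label{thm:two}
This mechanism is truthful, $k$-robust and
$\max\{\frac65,\frac{m+k-1}{2k}\}$-consistent. Its prediction consists of the two
rankings and $O(\log m)$ bits.
\end{theorem}
\begin{proof}
Truthfulness is Lemma~\ref{lem:truth}. With a solo agent,
Lemma~\ref{lem:robust}(b) gives robustness $\lfloor m/2\rfloor\le k$. Without one,
$|T_i|=|S_i|\le k$ for both $i$, and the same lemma gives $k$.

Let the prediction be correct. By Lemma~\ref{lem:plant} and
Observation~\ref{obs:basic}(a), the chooser gets at least half of her total value,
and hence her MMS. By Lemma~\ref{lem:cut}, the cutter gets a $\gamma$ fraction of
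her MMS. The stated consistency is $1/\gamma$.
\end{proof}

Taking $k=\lceil m/2\rceil$, $\lfloor2m/3\rfloor$ and $\lceil5(m-1)/7\rceil$ gives
consistency at most $3/2$, $5/4$ and $6/5$, respectively.

\subsection{No Mechanism Has a Better Tradeoff}\label{sec:lower}

We use the following consequence of the characterization in~\cite{ABCM17}, which
also underlies the $6/5$ bound of~\cite{CEEV24}. Appendix~\ref{app:char} states the
characterization and derives the lemma.

\begin{lemma}[\cite{ABCM17}]\label{lem:char}
Fix a truthful two-agent mechanism with finite robustness, and a prediction. There
is a partition $(T_1,T_2)$ of $M$, possibly with an empty part, with the following
property. Whenever each agent's item values are positive and distinct, each agent
$i$ receives her pick from $T_{3-i}$ and all of $T_i$ except the other agent's
pick.
\end{lemma}

\begin{theorem}\label{thm:lower}
For any prediction function, a truthful mechanism with robustness $\beta<k+1$ has
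consistency at least
\[
\max\Big\{\frac65,\ \frac1k\Big\lfloor\frac{m+k-1}{2}\Big\rfloor\Big\}.
\]
If the prediction consists of the rankings alone, its consistency is at least
$(m-1)/k$.
\end{theorem}
\begin{proof}
The two agents have the same valuation in every profile below. We perturb each
profile to make its values positive and distinct, and let the perturbation tend to
zero.

Fix any prediction, and suppose that $T_1,T_2$ are both nonempty. Give value $m$ to
one item of $T_1$, value $1$ to each item of $T_2$, and value $0$ to the rest.
Agent~1 receives $1$ and her MMS is $|T_2|$. So $|T_2|\le\beta$, and hence
$|T_2|\le k$. By symmetry $|T_1|\le k$. Thus, for each prediction, either (i) some
$T_i$ is empty and agent $i$ always gets one item, or (ii) both agents always get
at most $k$ items.

Consider the values $(k,1,\dots,1)$, whose MMS is $\lfloor(m+k-1)/2\rfloor$. In
case~(i), the agent with one item gets at most $k$. In case~(ii), so does the agent
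who misses the first item.

The bound $6/5$ is the argument of~\cite{CEEV24}. For the values
$(3,3,2,2,2,0,\dots,0)$, the MMS is $6$. By Lemma~\ref{lem:char} each agent gets
one of the top two items, so one of them gets at most $5$.

Finally, suppose that only rankings are predicted, and fix a common ranking. In
case~(i), the values $(1,\dots,1)$ give the ratio
$\lfloor m/2\rfloor\ge2>(m-1)/k$. In case~(ii), the values $(m-1,1,\dots,1)$ give a
ratio of at least $(m-1)/k$.
\end{proof}

The first bound equals that of Theorem~\ref{thm:two} when $m+k$ is odd, and is
within $1/(2k)$ of it otherwise. The second bound shows that both two-agent
guarantees of~\cite{CEEV24} for ranking predictions have optimal consistency up to
$O(1/m)$.

\section{Mechanisms for $n$ Agents}\label{sec:general}

In this section we prove our main result and a variant for coarser predictions.

\begin{theorem}\label{thm:main}
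For every $n\ge2$ there is a polynomial-time truthful mechanism, with predicted
valuations, that is $4/3$-consistent and $(m-n+1)$-robust. It is also
$(\lfloor\frac{m-n+1}{\hat n-n+1}\rfloor,\hat n)$-robust for every
$n\le\hat n\le m$.
\end{theorem}

\begin{theorem}\label{thm:rr}
Let $n\ge2$ and let $q\ge1$ be an integer. Suppose that the prediction gives, for
each agent $i$, her ranking and the items she values above $\mu_i/(q+1)$. There is
a polynomial-time truthful mechanism that is $(q+1)$-consistent and
$\min\{m-n+1,\lceil(1+1/q)m/2\rceil\}$-robust.
\end{theorem}

Theorem~\ref{thm:rr} uses a Round-Robin sequence and is proved in
Appendix~\ref{app:rr}.

\subsection{An Overview}

\paragraph{The Mechanism.}
We compute an admissible sequence from the predicted values, plant as
in~\eqref{eq:plant}, and run \tws. Section~\ref{sec:framework} already gives
truthfulness and robustness.

\paragraph{Consistency.}
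After the solo turns, line agent $j$ will hold the pair of turns
$Q_j=\{j,2\ell+1-j\}$. The algorithms of~\cite{GT21,AGST23} also fill these pairs,
but they first remove bundles such as $\{2\ell-1,2\ell,2\ell+1\}$, which an
admissible sequence cannot assign. We avoid this by controlling the order of
filling. For a single valuation, we give the best remaining turns to the worst
pairs, and prove that this reaches $3/4$ of the MMS. Different agents disagree on
which pairs are worst. A moving knife that starts at the \emph{last} turn
reconciles them.

\subsection{Implementation Details}

Let $x_1\ge\dots\ge x_t\ge0$ with $t\ge2\ell$. We call the positions after $2\ell$
the \emph{tail}. Let $\pi_1\le\dots\le\pi_\ell$ be the values
$x(Q_1),\dots,x(Q_\ell)$ in sorted order, and define
\[
\tau_\ell(x)=\max_{I_1,\dots,I_\ell}\ \min_{1\le j\le\ell}\big(\pi_j+x(I_j)\big).
\]
The maximum is over partitions of the tail into intervals $I_1,\dots,I_\ell$, listed
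from left to right and possibly empty. Dynamic programming over the right endpoint
of $I_j$ computes it in $O(\ell t^2)$ steps. Algorithm~\ref{alg:snake} uses these
numbers as thresholds, so it never computes an MMS value.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Predicted valuations $(p_i)_{i\in N}$}
\KwOut{An admissible sequence with $m'=\max\{m,2n\}$ turns}
For the current $s$, write $\ell=n-s$, $x^i=(p_i^{s+1},\dots,p_i^{m'})$ and
$\theta_i=\tau_\ell(x^i)$\;
$s\gets0$\;
\While{$\ell\ge2$ and some unserved agent $i$ has $x^i_1\ge\theta_i$}{
 Make $i$ solo, serve her with turn $s+1$, and increase $s$ by one\;
}
\tcc{Now $s$ is fixed, and position $j$ stands for turn $s+j$}
\For{$r=\ell,\ell-1,\dots,1$}{
 Find the shortest suffix $J$ of the unassigned tail, possibly empty, such that
 $x^i(Q_j\cup J)\ge\theta_i$ for some unserved agent $i$ and unassigned pair
 $Q_j$\;
 Serve $i$ with $Q_j\cup J$ and make her line agent $j$\;
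}
Give any unassigned positions to the agent served last\;
\caption{\snake}\label{alg:snake}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first check that the algorithm is well defined for every prediction.

\begin{lemma}\label{lem:knife}
The suffix $J$ exists in every iteration.
\end{lemma}
\begin{proof}
For each line agent $i$, fix intervals $I_1^i,\dots,I_\ell^i$ that attain
$\theta_i$. We claim that when $r$ agents and $r$ pairs remain, the unassigned tail
contains $I_1^i\cup\dots\cup I_r^i$ for every unserved $i$. This holds for
$r=\ell$.

Suppose it holds for $r$, and let $i$ be any unserved agent. The best of the $r$
remaining pairs is worth at least her $r$th smallest pair value. The unassigned
positions outside $I_1^i\cup\dots\cup I_{r-1}^i$ form a suffix that contains
$I_r^i$. Together with that pair, this suffix is worth at least $\theta_i$. So $J$
exists. Being shortest, $J$ avoids $I_1^i\cup\dots\cup I_{r-1}^i$. Since $i$ was
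arbitrary, the claim holds for $r-1$.
\end{proof}

The main step is to show that the thresholds are large.

\begin{lemma}\label{lem:threshold}
Let $x_1\ge\dots\ge x_t\ge0$ with $t\ge2\ell$. If the positions can be split into
$\ell$ parts, each of value at least $\mu$, then
$\max\{x_1,\tau_\ell(x)\}\ge3\mu/4$.
\end{lemma}
\begin{proof}
We may assume $\mu=1$. Take a counterexample with $\ell$ as small as possible, so
that $x_1<3/4$ and $\tau_\ell(x)<3/4$. Then $\ell\ge2$, since $\tau_1(x)$ is the
total value. The word \emph{part} always refers to the given partition.

\medskip\noindent\textbf{Step 1: the middle pair is small.}
We claim that $x_\ell+x_{\ell+1}<3/4$. Some part contains two of the first $\ell+1$
positions. Delete positions $\ell$ and $\ell+1$ and dissolve that part. If $u$ of
the deleted positions were in other parts, the dissolved part has at least $u$
positions before $\ell$, which can replace them. So the remaining vector $x'$ can
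be split into $\ell-1$ parts of value at least $1$. By minimality,
$\tau_{\ell-1}(x')\ge3/4$.

The vector $x'$ has the same tail as $x$, and the same pairs except for $Q_\ell$.
If $x(Q_\ell)\ge3/4$, inserting $Q_\ell$ with an empty interval gives
$\tau_\ell(x)\ge3/4$. This proves the claim. In particular,
\begin{equation}\label{eq:middle}
x_{\ell+1}<3/8 .
\end{equation}

\noindent\textbf{Step 2: greedy filling.}
Go through the pairs in increasing order of value. To each one add unused tail
positions, from left to right, until its value is at least $3/4$ or the tail is
exhausted. Call the resulting set a \emph{bag}, and the added positions its
\emph{filling}. Since $\tau_\ell(x)<3/4$, some bag \emph{fails}, that is, ends below
$3/4$. The tail is therefore exhausted, and the $\ell$ bags partition all the
positions.

A bag is \emph{short} if its pair has value below $3/4$, and the difference is its
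\emph{deficit}. Other bags have no filling. The \emph{critical} bag is the first
short bag that is not brought to $3/4$ by a single position. It exists because some
bag fails. Let $d>0$ be its deficit. Short bags before it are \emph{early}; the
critical bag and the short bags after it are \emph{late}. From the critical bag
onward, deficits are at most $d$ and all available tail values are below $d$.
Hence:
\begin{enumerate}
\item[(E)] An early bag has pair value at most $3/4-d$, and its filling is one
position.
\item[(L)] A late bag has value below $3/4+d$, and its filling has value below
$2d$. A failed bag is late, and its filling has value below $d$.
\end{enumerate}

\noindent\textbf{Step 3: outer and inner bags.}
Let $h$ be the largest index with $x(Q_h)>1$, or $h=0$ if there is none. Let
$z=x_{2\ell+1-h}$, which is $0$ if that position does not exist.

Suppose $z\le1/4$. Then $h=0$, since $x_1<3/4$. So every pair has value at most $1$,
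and every tail value is at most $1/4$. All bags then have value at most $1$, and a
failed bag has less. This is impossible, as the total value is at least $\ell$.
By~\eqref{eq:middle} we may therefore write
\[
z=\tfrac14+\eta,\qquad0<\eta<\tfrac18 .
\]
Call the bag of $Q_j$ \emph{outer} if $j\le h$, and \emph{inner} otherwise. Then:
\begin{enumerate}
\item[(I)] The pair of an inner bag has value at most $1$, and both of its entries
are at least $z$.
\item[(O)] A short outer bag has deficit below $\eta$, and its entries other than
the first sum to less than $2\eta$.
\end{enumerate}
Here (I) follows from the choice of $h$. For (O), the first entry is at least
$x_h>1-z=3/4-\eta$. So the other entries, without the last filling position if
there is one, sum to less than $\eta$. That last position is worth at most the
second entry of the pair, which is itself below $\eta$.

We now assign weights to the positions so that the $\ell$ bags weigh strictly less
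in total than the $\ell$ parts. This is a contradiction, since both families
partition the positions.

\medskip\noindent\textbf{Case 1: $d\le\eta$.}
Call a position \emph{heavy} if its value is at least $1/2-\eta$. A heavy position
has weight $4\eta$. Any other position $j$ has weight $\min\{x_j,2\eta\}$.

Every part weighs at least $6\eta$. This is clear if it has two heavy positions. If
it has exactly one, its other entries sum to more than $1/4>2\eta$, so they weigh
at least $2\eta$. If it has none, let $u$ be the number of its entries that are at
least $2\eta$. The claim is clear for $u\ge3$. For $u\le2$ the weight is at least
\[
2\eta u+1-u\left(\tfrac12-\eta\right)=1-u\left(\tfrac12-3\eta\right)\ge6\eta .
\]

Every bag weighs at most $6\eta$, and a failed bag weighs less. To see this, note
that by~\eqref{eq:middle} only the first entry of a bag can be heavy.
\begin{itemize}
\item A bag that is not short weighs at most $4\eta+2\eta$.
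\item A short bag with a heavy entry is outer, by (I) and $(1/2-\eta)+z=3/4$. By
(O) it weighs less than $4\eta+2\eta$.
\item In a short bag with no heavy entry, the pair weighs at most $4\eta$. By (E)
and (L) the filling weighs at most $2\eta$, and less than $\eta$ if the bag fails.
\end{itemize}

\noindent\textbf{Case 2: $d>\eta$.}
By (O) the critical bag is inner, so (I) gives $d\le3/4-2z=1/4-2\eta$. Define
\[
w_j=\begin{cases}
1-z&j\le h,\\
x_j&h<j\le2\ell-h,\\
\min\{z,\,4zx_j\}&j>2\ell-h.
\end{cases}
\]
We have $x_j\ge z$ in the second range, $x_j\le z$ in the third, and $4z>1$. So for
every $j>h$, both $w_j\ge x_j$ and $w_j\ge\min\{z,4zx_j\}$ hold.

Every part weighs at least $1$. If it has no position $j\le h$, its weight is at
least its value. If it has two or more, its weight is at least $2(1-z)>1$. If it
has exactly one, its other entries sum to more than $1/4$, so they weigh at least
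$\min\{z,4z\cdot\frac14\}=z$.

Every bag weighs at most $1$, and every short bag weighs less. Note that the weight
of an inner pair equals its value.
\begin{itemize}
\item A bag that is not short weighs at most $(1-z)+z$ if it is outer, and at most
$1$ by (I) if it is inner.
\item By (O), a short outer bag weighs less than $1-z+4z\cdot2\eta<1$.
\item By (E), an early inner bag weighs at most $3/4-d+z=1+\eta-d<1$.
\item The weight of a late inner bag exceeds its value by at most $4z-1=4\eta$
times the value of its filling. By (L) and $d\le1/4-2\eta$, it weighs less than
\[
\tfrac34+d+8\eta d\le1-2\eta+8\eta d<1 .
\]
\end{itemize}
Both cases give the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:knife}, \snake\ outputs a sequence for every prediction. It
consists of solo turns, a snake, and further turns of line agents, so it is
admissible. All steps take polynomial time. Truthfulness and robustness follow
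from Lemmas~\ref{lem:truth} and~\ref{lem:robust}(a).

Let the prediction be correct. For every value of $s$,
Observation~\ref{obs:basic}(b) and Lemma~\ref{lem:threshold} give
$\max\{x^i_1,\theta_i\}\ge3\mu_i/4$. A solo agent is served when
$x^i_1\ge\theta_i$, so her turn is worth at least $3\mu_i/4$. When the while loop
ends, every unserved agent has $\theta_i\ge x^i_1$. (For $\ell=1$ this holds because
$\theta_i$ is the sum of $x^i$.) Her turns are then worth at least
$\theta_i\ge3\mu_i/4$. By Observation~\ref{obs:basic}(a), the sequence gives each
agent at least $3\mu_i/4$. By Lemma~\ref{lem:plant}, the mechanism outputs that
same allocation.
\end{proof}

The analysis of this mechanism is tight as $n$ grows, by the standard bad instance
for LPT~\cite{DFL82,CKW92}. Let all agents have the values $2n-\lceil j/2\rceil$
for $j=1,\dots,2n$, followed by $n-1$ values equal to $n$. The MMS is $4n-2$. Every
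pair is worth $3n-1$, no agent becomes solo, and some pair gets no tail position.
Whether another truthful mechanism with finite robustness has a constant below
$4/3$ for all $n$ remains open.

\appendix

\section{Deferred proof from Section~\ref{sec:two}}\label{app:char}

The main theorem of~\cite{ABCM17} says that every truthful mechanism that allocates
all items to two agents with positive additive valuations is a
\emph{picking-exchange} mechanism. We use the following properties of such a
mechanism. There are a partition $(R_1,R_2,E_1,E_2)$ of $M$, nonempty families
$\mathcal O_i$ of subsets of $R_i$ with union $R_i$, and a list of disjoint
\emph{deals}, each exchanging a nonempty subset of $E_1$ for a nonempty subset of
$E_2$. On every profile:
\begin{itemize}
\item $X_i\cap R_i$ is a member of $\mathcal O_i$ of maximum value to agent $i$;
\item agent $i$ receives $E_i$, except that some deals are carried out, none of
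which lowers the value of either agent.
\end{itemize}
If $R_i$ is empty, we take $\mathcal O_i=\{\emptyset\}$.

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Apply the characterization with the prediction held fixed. Suppose that
$O\cup E_i$ contains two items $a,b$ for some $O\in\mathcal O_i$. Let both agents
value $a$ and $b$ at $1$, and all other items at $\delta\in(0,1/m)$. Every best
member of $\mathcal O_i$ contains $\{a,b\}\cap R_i$, and any deal that gives away
$a$ or $b$ harms agent $i$. So she receives both items. The other agent gets at
most $m\delta$ and has MMS at least $1$. As $\delta\to0$, this contradicts finite
robustness.

Hence $|O\cup E_i|\le1$ for all $O\in\mathcal O_i$. If $R_i\ne\emptyset$, it follows
that $E_i=\emptyset$ and that the nonempty members of $\mathcal O_i$ are exactly
the singletons of $R_i$. If $R_i=\emptyset$, then $|E_i|\le1$. Since $m\ge3$, some
$R_i$ is nonempty, so there are no deals. Thus each agent $i$ takes exactly her
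pick from $R_i\cup E_i$, and the other agent receives the rest of this set. Set
$T_{3-i}=R_i\cup E_i$.
\end{proof}

\section{Deferred proof from Section~\ref{sec:general}}\label{app:rr}

\begin{proof}[Proof of Theorem~\ref{thm:rr}]
As in~\cite{AMNS17,CEEV24}, we handle large items first and then use Round-Robin.
We build the sequence while running it on the predicted rankings. As long as at
least two agents remain and one of them has a remaining item marked as large, she
becomes solo and takes the next turn. Number the other agents $1,\dots,\ell$. If
$\ell=1$, that agent takes all later turns. Otherwise we continue with the snake,
and then with blocks of $q\ell$ turns. In each block, turn number $qi$ goes to
agent $i$ for $1<i<\ell$. All other turns of the blocks, taken together, alternate
between agents $1$ and $\ell$. This sequence is admissible. We plant and run \tws,
which is truthful by Lemma~\ref{lem:truth}.

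\emph{Consistency.} By Lemma~\ref{lem:plant} it suffices to analyze the sequence. A
solo agent gets more than $\mu_i/(q+1)$. If $\ell=1$, the line agent gets at least
her MMS by Observation~\ref{obs:basic}(b). Otherwise fix a line agent $i$, and let
$y_1\ge y_2\ge\cdots$ be her values for the items left by the solo agents, padded
with zeros. Each is at most $\mu_i/(q+1)$, and their sum is at least $\ell\mu_i$.
She has a turn in each half of the snake and in each block. So, for $r\ge0$, her
$(r+1)$st turn is among the first $\ell+rq\ell$ turns after the solo turns. Her
value is at least
\[
\sum_{r\ge0}y_{\ell+rq\ell}\ \ge\ \frac1{q\ell}\sum_{t\ge\ell}y_t
\ \ge\ \frac1{q\ell}\Big(\ell\mu_i-\frac{\ell\mu_i}{q+1}\Big)=\frac{\mu_i}{q+1}.
\]

\emph{Robustness.} Lemma~\ref{lem:robust}(a) gives the bound $m-n+1$, which is at
most $\lceil m/2\rceil$ if $m<2n$. If $\ell=1$, Lemma~\ref{lem:robust}(b) gives
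$\lfloor(m-n+2)/2\rfloor\le m/2$. So assume $m\ge2n$ and $\ell\ge2$. Every turn of
the snake then yields an item, and $|A_1|$ and $|A_\ell|$ differ by at most one.
By~\eqref{eq:plant} and the placement of the solo items, so do $|T_1|$ and
$|T_\ell|$. The other sets $T_i$ contain only items picked on every $q$th turn of
the blocks, so their total size $c$ is at most $m/q$. Therefore
\[
m-\min\{|T_1|,|T_\ell|\}=\Big\lceil\frac{m+c}{2}\Big\rceil
\le\Big\lceil\Big(1+\frac1q\Big)\frac m2\Big\rceil,
\]
and Lemma~\ref{lem:robust}(b) completes the proof.
\end{proof}

\end{document}
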